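\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Rigorous bounds on the Coulomb gap and variable range hopping in a pinned Wigner crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Upper bounds of the Efros-Shklovskii (ES) form are proved for the ground state of classical point electrons in a plane. The electrons feel an arbitrary bounded pinning potential and a remote layer of independent, continuously distributed charges. No elastic, mean-field or independence approximation is made for the electrons. The concentration of charged excitations with energy below $E$, many-electron polarons included, is at most of order $E^2\ln(1/E)$. These excitations do not percolate with hops shorter than ${\rm const}\cdot e^2/\kappa E$. The conductivity of their Miller-Abrahams network is therefore bounded by the ES law, with no logarithmic correction in the exponent. The same bounds hold for the Efros lattice model supplemented by such a layer.
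\end{abstract}

\maketitle

Dilute two-dimensional electron and hole gases freeze into Wigner solids, which impurities pin and turn into insulators~\cite{Skinner}. At low temperatures many insulators conduct according to the Efros-Shklovskii (ES) law of variable range hopping~\cite{ES,ES84,Review},
\begin{equation}
\sigma\propto\exp[-(T_{ES}/T)^{1/2}],\qquad T_{ES}\sim e^2/\kappa\xi ,
\label{ESlaw}
\end{equation}
where $\kappa$ is the dielectric constant and $\xi$ is the localization length. This law is attributed to the Coulomb gap in the density of states, $g(E)\sim\kappa^2|E|/e^4$. In this paper I ask how much of this picture can be derived from the Hamiltonian of a pinned crystal.

A clean crystal has a hard gap for charged excitations. Shklovskii~\cite{S} argued that impurities fill it, either through close acceptors that bind vacancies~\cite{Ruzin} or through dislocations generated by remote donors. He estimated the radius over which an added charge spreads, applied the ES stability argument at larger distances, and arrived at the linear gap and Eq.~(\ref{ESlaw}).

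Besides the estimates of screening, this reasoning has two unproved steps, which it shares with the general theory of the Coulomb gap. First, the stability criterion keeps a low-energy electron away from a low-energy hole, but allows any number of states of the same sign to cluster. To bound the density of states one neglects such correlations~\cite{MW}. Second, percolation theory is applied as if the surviving states were independent. The self-consistent equation~\cite{Efros,ESS} and replica theory~\cite{MI,MP} support the result, but are approximations. Rigorous theories of hopping take independent energies with a prescribed density of states as their input~\cite{Faggionato}. To my knowledge, neither step has been proved for interacting electrons.

Below I establish both steps, as upper bounds, in a microscopic model of the pinned crystal. The idea is to let the random charges around a region act as its gate. A region of size $R$ passes through of order $R$ charge states as the gate voltage sweeps its natural range. Each of these states can have a given type of excitation with energy below $E$ only in a voltage interval of width of order $E$. The main work is to make this true for many regions at once, when a change of the gate can rearrange the whole sample. Varying the disorder to exclude near degeneracies goes back to Wegner~\cite{Wegner}, and the use of convexity in the disorder to Aizenman and Wehr~\cite{AW}. A link between the charging of an island and the Coulomb gap was studied in Ref.~\onlinecite{KPS}.

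Let me define the model, using units in which $e^2/\kappa=1$. Classical electrons at points $\bm r_\alpha$ of a large closed disc $\Omega$ have the energy
\begin{equation}
H=\sum_{\alpha<\beta}\frac{1}{|\bm r_\alpha-\bm r_\beta|}
+\sum_\alpha[u(\bm r_\alpha)-\Phi(\bm r_\alpha,0)] .
\label{H}
\end{equation}
The continuous function $u$ is the pinning potential, measured from the Fermi level. The function $\Phi(\bm r,z)$ is the three-dimensional Coulomb potential of a positive background $n_+(\bm r)$ lying in the plane $z=0$. The ground state minimizes $H$ over the positions and the number of electrons. If it is degenerate, any one may be chosen. It may contain any vacancies and dislocations.

A unit charge at height $s$ creates in the plane the potential $v(r)=(r^2+s^2)^{-1/2}$. So does the surface density $P_s(r)=s/[2\pi(r^2+s^2)^{3/2}]$. I therefore write
\begin{equation}
n_+(\bm r)=n_1(\bm r)+\sum_{\bm x}\eta_{\bm x}P_s(\bm r-\bm x).
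\end{equation}
Here $n_1$ is any fixed integrable density. The sum describes a finite doped layer behind a spacer of width $s$, divided into square cells of side $b$ with centers $\bm x$. The cell charges $\eta_{\bm x}$ are independent. Their probability densities $p_{\bm x}$ are absolutely continuous on the real line, vanish outside bounded intervals, and satisfy
\begin{equation}
\int\frac{p_{\bm x}'(\eta)^2}{p_{\bm x}(\eta)}\,d\eta\le\frac{1}{N_2b^2}.
\label{Fisher}
\end{equation}
An example is a single arch of $\sin^2$. For a Gaussian the left side would be the inverse variance, so $N_2$ plays the role of the concentration of random donors. I assume that for all allowed $\eta$
\begin{equation}
0\le n_+\le a^{-2},\qquad |u|\le u_0,\qquad a,b\le s,
\label{assume}
\end{equation}
and take $\Omega$ so large that $\Phi(\bm r,0)\le u_0$ outside it. In a typical sample $a$ is of the order of the lattice constant of the crystal.

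Close point impurities are included as follows. The potential of an acceptor at distance $d<s$ equals $v$ plus a remainder that is smaller than $1/d$ and decays as $r^{-3}$. The first part goes into $n_1$ and the second into $u$. Thus any fixed arrangement of acceptors is allowed, provided that $d$ is bounded from below, the number per cell is bounded, and they do not overcompensate the donors. Probabilities and averages $\langle\dots\rangle$ refer to $\eta$ only. The disorder will enter the bounds through the dimensionless number
\begin{equation}
\Gamma=1+V_0/\sqrt{N_2},\qquad V_0=16u_0+44/a .
\label{Gamma}
\end{equation}
It is bounded by a numerical constant when $N_2\sim a^{-2}$ and $u_0$ is at most of order $1/a$. The letter $C$ denotes positive numerical constants, which may change from line to line.

The charged excitations are electronic polarons~\cite{Efros,ES84}. A \emph{polaron of size $\ell$} with center $\bm y$ is made from the ground state by adding or removing one electron at $\bm y$ and displacing any number of other electrons. All initial and final positions must lie within $\ell$ of $\bm y$, and the lengths of the displacements must add up to at most $\ell$. The last condition admits any radial cloud that carries on average at most one electron through each circle. Every finite rearrangement with charge $\pm1$ is a polaron of some size. I fix an arbitrary $\ell\ge s$ and call a polaron \emph{soft} if it raises $H$ by at most $E$. Polarons are studied in a square $\Sigma$ of side $L$, and the doped layer extends at least a distance $L$ beyond $\Sigma$.

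Let me first show that the ground state screens the background. Let $V(\bm r,z)$ be the Coulomb potential of all electrons minus $\Phi$. I claim that for every realization of the disorder and every $\bm r$
\begin{equation}
-u_0\le V(\bm r,s)\le V_0-u_0 .
\label{Vbound}
\end{equation}
The proof uses the maximum principle, in the spirit of Lieb's separation argument reviewed in Ref.~\onlinecite{Lewin}.

Adding an electron cannot lower $H$, so $V(\bm r,0)\ge-u_0$ in $\Omega$. Outside $\Omega$ this follows from $V\ge-\Phi$. Off the plane, $V$ is the average of $V(\bm r,0)$ with the weight $P_{|z|}$. Hence $V+u_0\ge0$ in all space.

Removing electron $\alpha$ cannot lower $H$ either, so the other charges create at $\bm r_\alpha$ a potential of at most $u_0$. Now average $V$ over the ball of radius $2a$ around $\bm r_\alpha$. The electron itself contributes $3/(4a)$. The averaged potential of each other electron does not exceed its value at the center. The background term exceeds its central value by at most
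\[
\frac1{a^2}\int_0^{2a}\Big(\frac1r-\frac{12a^2-r^2}{16a^3}\Big)2\pi r\,dr=\frac{3\pi}{2a}.
\]
Thus the average of $V+u_0$ over this ball is below $2u_0+5.5/a$.

Let $\bar V$ be the average of $V$ over a ball of radius $a$. If this ball is centered within $a$ of $\bm r_\alpha$, it lies inside the previous one and has $1/8$ of its volume. Since $V+u_0\ge0$, we get $\bar V+u_0\le V_0$ there. Everywhere else $\bar V$ is subharmonic, because $n_+\ge0$, and it vanishes at infinity. By the maximum principle $\bar V+u_0\le V_0$ in all space. Finally, $\bar V=V$ at height $s\ge a$, which proves Eq.~(\ref{Vbound}).

I now turn to the inequality that replaces the ES stability criterion. Consider $k$ discs $B_i$ of radius $R\ge\ell$, whose centers $\bm x_i$ are at least $80R$ inside the doped layer. Divide them into groups $g$ of $m$ discs each. Let $d_{ij}=|\bm x_i-\bm x_j|$, and let $d_{gg'}$ be the smallest such distance between two groups. Suppose that for all $i$ and $g$, with $\delta=10^{-4}$,
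\begin{equation}
\sum_{j\ne i}\frac{R}{d_{ij}}\le\delta,\qquad
\sum_{g'\ne g}\frac1{d_{gg'}}\le w\le\frac{\delta}{mR}.
\label{sep}
\end{equation}
For a single group one can take $w=0$. Then the probability $P_k$ that every disc contains the center of a soft polaron obeys
\begin{equation}
P_k\le[C\,\Gamma mR\,(E+w)]^k .
\label{basic}
\end{equation}
The proof takes four steps.

The first step is to construct the gates. Put $\rho=80R$, and let $D_i$ be the ring of cells with $\rho/2\le|\bm x-\bm x_i|\le\rho$. The rings are disjoint, and each contains $M_i\ge\rho^2/b^2$ cells. Add the charge $A_it_i$ to every cell of $D_i$, where $A_i$ is fixed by
\[
\psi_i(\bm r)=A_i\sum_{\bm x\in D_i}v(\bm r-\bm x),\qquad\psi_i(\bm x_i)=1 .
\]
Since $v(\bm x_i-\bm x)\ge1/(2\rho)$ on the ring, $A_iM_i\le2\rho$. Keeping all other coordinates of the disorder fixed, we have
\begin{equation}
H_t=H_0-t\cdot Q,\qquad Q_i=\sum_\alpha\psi_i(\bm r_\alpha),
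\label{Ht}
\end{equation}
where $t$ and $Q$ are vectors with $k$ components.

A polaron centered in $B_i$ lies within $2R$ of $\bm x_i$. In that region $|\nabla\psi_i|\le10/\rho$, while for $j\ne i$ we have $\psi_j\le4\rho/d_{ij}$ and $|\nabla\psi_j|\le8\rho/d_{ij}^2$. The total displacement is at most $R$. Hence a polaron that changes the number of electrons by $\chi_i=\pm1$ changes $Q$ by a vector $\Delta$ with
\begin{equation}
\begin{split}
|\Delta_i-\chi_i|&\le\theta_{ii}\equiv1/4,\\
|\Delta_j|&\le\theta_{ij}\equiv480R/d_{ij}\quad(j\ne i).
\end{split}
\label{theta}
\end{equation}
Polarons in different discs can be created together. Their energies then add, apart from their Coulomb interaction. With $d=d_{ij}-4R$, the interaction of a pair is at most
\begin{equation}
1/d+2R/d^2+2R^2/d^3\le2/d_{ij}.
\label{int}
\end{equation}

The second step is to compare two ground states. Fix the signs $\chi_1,\dots,\chi_k$. Let $\mathcal S$ be the set of allowed $t$ for which every $B_i$ contains a soft polaron of sign $\chi_i$. Take $t,t'\in\mathcal S$, with ground states $X,X'$ and vectors $Q,Q'$, and put $\tau=t'-t$. Let $Y$ be any excitation of $X$, with energy $\varepsilon$ at $t$ and with change $\Delta$ of $Q$. The two ground state conditions give
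\[
H_{t'}(Y)\ge H_{t'}(X')\ge H_t(X)-\tau\cdot Q' .
\]
By Eq.~(\ref{Ht}) the left side equals $H_t(X)+\varepsilon-\tau\cdot(Q+\Delta)$. The same argument applies to an excitation $Y'$ of $X'$, with energy $\varepsilon'$ at $t'$ and change $\Delta'$. Adding the two results,
\begin{equation}
\tau\cdot(\Delta-\Delta')\le\varepsilon+\varepsilon'+2\tau\cdot(Q'-Q).
\label{two}
\end{equation}

In each group select a disc $i(g)$ with the largest $|\tau_i|$, and define the norm $\|\tau\|=\sum_g|\tau_{i(g)}|$. If $\chi_i\tau_i\ge0$ in a selected disc, include its soft polaron at $t$ in $Y$. Otherwise include its soft polaron at $t'$ in $Y'$. Only one polaron per group is used, so Eqs.~(\ref{sep}) and (\ref{int}) give
\[
\varepsilon+\varepsilon'\le(k/m)(E+w).
\]
By Eq.~(\ref{theta}), the left side of Eq.~(\ref{two}) is at least
\[
\|\tau\|-\sum_g|\tau_{i(g)}|\sum_{j\in g}\sum_{g'}\theta_{i(g')j}.
\]
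In the inner double sum the terms with $g'=g$ give at most $1/4+480\delta$, and the others at most $480mRw\le480\delta$. Hence the left side is at least $\|\tau\|/2$.

Now suppose that $Q$ and $Q'$ lie in one cube of side $1/(8m)$. The last term of Eq.~(\ref{two}) is then at most $\|\tau\|/4$, and therefore
\[
\sum_i|\tau_i|\le m\|\tau\|\le4k(E+w).
\]
Consequently, the points of $\mathcal S$ whose $Q$ lies in a given small cube occupy a volume of at most
\begin{equation}
[8k(E+w)]^k/k!\le[22(E+w)]^k .
\label{vol}
\end{equation}
Nothing has been assumed about how different $X$ and $X'$ are.

The third step is to count the small cubes. The electrons create at the point $(\bm x,s)$ the potential $\sum_\alpha v(\bm r_\alpha-\bm x)$, so that
\[
Q_i=A_i\sum_{\bm x\in D_i}[V(\bm x,s)+\Phi(\bm x,s)].
\]
By Eq.~(\ref{Vbound}), the part containing $V$ stays in a fixed interval of length $2\rho V_0$. The part containing $\Phi$ is an affine function of $t$ with the matrix
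\[
K_{ij}=A_iA_j\sum_{\bm x\in D_i}\sum_{\bm y\in D_j}(|\bm x-\bm y|^2+4s^2)^{-1/2}.
\]
For $i=j$ the sum over $\bm y$ is at most $C\rho/b^2$, so $K_{ii}\le C\rho$. For $i\ne j$ we have $K_{ij}\le8\rho^2/d_{ij}$. By Eq.~(\ref{sep}) all row sums are at most $C\rho$.

Thus, while $t$ ranges over a cube $W$ of side $V_0$, the vector $Q$ stays in a cube of side $CRV_0$. As $RV_0>1$, the latter is covered by $(CmRV_0)^k$ small cubes. Equation~(\ref{vol}) now yields
\begin{equation}
{\rm vol}(\mathcal S\cap W)\le[CmRV_0(E+w)]^k .
\label{volW}
\end{equation}

The fourth step converts volume into probability. Decompose the charges of ring $i$ into the uniform part $A_it_i$ and the orthogonal part $\eta_i^\perp$. Let $f_i(t_i,\eta_i^\perp)$ be their joint density. Different rings are independent. On any interval $J$ of length $V_0$,
\[
\sup_J f_i\le V_0^{-1}\int_Jf_i\,dt_i+\int_J|\partial f_i/\partial t_i|\,dt_i .
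\]
Sum this over intervals tiling the $t_i$ axis, and integrate over $\eta_i^\perp$. The first term gives $1/V_0$. The second gives the mean absolute value of $A_i\sum_{\bm x\in D_i}p_{\bm x}'/p_{\bm x}$. This is a sum of independent terms with zero mean. By Eq.~(\ref{Fisher}) its variance is at most $A_i^2M_i/(N_2b^2)\le4/N_2$. The total is therefore at most $2\Gamma/V_0$.

Equation~(\ref{volW}) holds for every $W$ and for all values of the remaining disorder. Multiplying it by $(2\Gamma/V_0)^k$, and by $2^k$ for the choice of signs, we obtain Eq.~(\ref{basic}).

The Coulomb gap follows from the cases $k=1$ and $k=2$. For one disc, $P_1\le C\Gamma RE$. The nearest soft polaron is thus typically at a distance of at least $1/(C\Gamma E)$, which is the ES length. To bound the concentration we must also exclude dense clusters.

Let $\mathcal N_r$ be the largest number of soft centers in $\Sigma$ whose mutual distances are at least $r$. Polarons whose centers are closer than their size are counted once, so the concentration is $N(E)=\langle\mathcal N_\ell\rangle/L^2$. Assume $L\ge\max(\ell,1/\Gamma E)$.

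Take $2\cdot10^4\ell\le r\le L$ and a set of centers realizing $\mathcal N_r$. Its members with no other member closer than $2r$ number at most $\mathcal N_{2r}$. To count the rest, cover the plane with discs of radius $R=r/(2\cdot10^4)$, centered on a square grid of spacing $R$. Each remaining member and its neighbor lie in two discs whose centers are between $r-2R$ and $2r+2R$ apart. Different members give different ordered pairs of discs. There are at most $CL^2/R^2$ such pairs. By Eq.~(\ref{basic}) with $k=m=2$ and $w=0$, both discs of a pair contain soft centers with probability at most $C(\Gamma RE)^2$. The radius cancels:
\begin{equation}
\langle\mathcal N_r\rangle\le\langle\mathcal N_{2r}\rangle+C\Gamma^2E^2L^2 .
\label{rec}
\end{equation}
Start from $r=2\cdot10^4\ell$, where $\mathcal N_\ell\le C\mathcal N_r$ by packing. Double $r$ until $r\ge1/\Gamma E$, where packing gives $\mathcal N_r\le C\Gamma^2E^2L^2$. Restoring units, we find
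\begin{equation}
N(E)\le C\Gamma^2\Big(\frac{\kappa E}{e^2}\Big)^2
\ln\Big(2+\frac{e^2}{\Gamma\kappa\ell E}\Big).
\label{gap}
\end{equation}
Up to the logarithm, this is the integral of the linear Coulomb gap. It excludes a finite density of states at the Fermi level, as well as any law $g\propto|E|^\gamma$ with $\gamma<1$. The constant does not depend on $\ell$, so the clouds may grow as $E$ decreases.

Let us now consider hopping. A small concentration alone does not prevent transport, because correlated soft states could line up into paths. Join two soft centers in $\Sigma$ if they are at most $R$ apart, where $\ell\le R\le L/100$, and call the connected components clusters. Put $\lambda=10^4+2$ and $L_n=\lambda^nR$. I claim that there are a numerical constant $c>0$ and an integer $h(\Gamma)$ with the following property. If
\begin{equation}
RE\le c/\Gamma^2,
\label{crit}
\end{equation}
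then for all $n\ge h$ the largest diameter $D$ of a cluster coming within $R$ of a given point satisfies
\begin{equation}
{\rm Prob}(D>6L_n)\le2^{-2^n}.
\label{perc}
\end{equation}
In particular, soft polarons do not percolate.

The proof uses the embedding of binary trees developed for dependent percolation by Sznitman and R\'ath~\cite{Sznitman,Rath}. Here it has a second benefit: the leaves are so sparse that the Coulomb sums in Eq.~(\ref{sep}) converge.

Suppose that such a cluster exists. A node of level $j$ will be a point of the square grid of spacing $L_j$ that lies within $L_j$ of some point $\bm y$ of the cluster. The root is the level $n$ grid point nearest to the given point. For a node of level $j\ge1$, follow the cluster from $\bm y$ until it first reaches a point $\bm y'$ with $|\bm y'-\bm y|\ge2L_j$. Then $|\bm y'-\bm y|\le2L_j+R$. The two children of the node are the level $j-1$ grid points nearest to $\bm y$ and $\bm y'$.

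Children lie within $4L_j$ of their parent, so there are at most $(9\lambda)^{4k}$ possible trees, where $k=2^n$ is the number of leaves. All descendants of a child lie within $5L_{j-1}$ of it. Two leaves whose last common ancestor has level $j$ are therefore at least $2L_j-12L_{j-1}\ge L_j$ apart. The disc of radius $R$ around each leaf contains a soft center.

Group the leaves according to their ancestor of level $h$, so that $m=2^h$. Then
\begin{align*}
\sum_{j\ne i}\frac R{d_{ij}}&\le\sum_{l\ge1}\frac{2^{l-1}}{\lambda^l}=\delta,\\
\sum_{g'\ne g}\frac1{d_{gg'}}&\le\sum_{l>h}\frac{2^{l-1-h}}{\lambda^lR}
=\frac{\delta}{\lambda^hR}\equiv w ,
\end{align*}
and Eq.~(\ref{sep}) holds. Summing Eq.~(\ref{basic}) over trees gives
\[
{\rm Prob}(D>6L_n)\le[C_1\Gamma\,2^h(RE+\lambda^{-h})]^k
\]
with a numerical constant $C_1\ge1$. Choose the smallest $h$ with $2^h\ge4C_1\Gamma$, and put $c=1/(32C_1^2)$. Since $2^h\le8C_1\Gamma$ and $\lambda>4$, each of the two terms in the bracket is at most $1/4$. This proves Eq.~(\ref{perc}).

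To obtain the conductivity I adopt the Miller-Abrahams network~\cite{MA,AHL}. Its nodes $\mu$ are any polarons of size $\ell$ centered in $\Sigma$, with energies $\varepsilon_\mu\ge0$ and a bounded number of nodes in each $b\times b$ cell. The usual conductances satisfy
\begin{equation}
G_{\mu\nu}\le G_0\exp\Big[-\frac{2r_{\mu\nu}}{\xi}
-\frac{\max(\varepsilon_\mu,\varepsilon_\nu)}{T}\Big],
\label{G}
\end{equation}
and only this inequality will be used. The nodes within $L/8$ of the left and right sides of $\Sigma$ are held at voltages $0$ and $1$. Let $\sigma$ be the resulting conductance, and define
\[
T_0=c/(\Gamma^2\xi),\qquad\zeta=(T_0/T)^{1/2}.
\]
Choose $R=\xi\zeta$ and $E=T\zeta$, which satisfy Eq.~(\ref{crit}). Assume that $T$ is low enough that $R\ge\max(\ell,\xi)$.

Regard each node with $\varepsilon_\mu>E$ as a separate cluster. A bond between different clusters has either $r_{\mu\nu}>R$ or an energy above $E$. In both cases $G_{\mu\nu}\le G_0\exp(-\zeta-r_{\mu\nu}/\xi)$.

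The conductance is the minimum of the dissipated power over all node voltages, so any trial voltages bound it from above. Choose one node in each cluster, and give the whole cluster the voltage $\varphi(x)$, where $x$ is the distance of that node from the left side. The function $\varphi$ is $0$ for $x\le L/4$, is $1$ for $x\ge3L/4$, and is linear in between. This choice respects the contacts if no cluster has diameter above $L/8$. Denoting by $D_\mu$ the diameter of the cluster of node $\mu$, we then get
\[
\sigma\le\frac{4G_0e^{-\zeta}}{L^2}\sum_{\mu<\nu}
e^{-r_{\mu\nu}/\xi}(r_{\mu\nu}+D_\mu+D_\nu)^2 .
\]
By Eq.~(\ref{perc}), the mean square of the largest $D_\mu$ in a cell is at most $R^2$ times a function of $\Gamma$. The average of the sum is thus at most ${\rm const}\cdot L^2\zeta^2$.

The probability of a cluster larger than $L/8$ decreases faster than any power of $L$, again by Eq.~(\ref{perc}). Since $\sigma$ never exceeds ${\rm const}\cdot L^4$, such samples do not contribute in the limit. Restoring units,
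\begin{equation}
\begin{split}
\limsup_{L\to\infty}\langle\sigma\rangle&\le AG_0\,\frac{T_0}{T}
\exp\Big[-\Big(\frac{T_0}{T}\Big)^{1/2}\Big],\\
T_0&=\frac{c}{\Gamma^2}\,\frac{e^2}{\kappa\xi}.
\end{split}
\label{law}
\end{equation}
The factor $A$ depends only on $\Gamma$, $\xi/b$ and the number of nodes per cell. The logarithm of Eq.~(\ref{gap}) does not appear. The Mott law with exponent $1/3$ is excluded as $T\to0$, even if the polarons are as large as the hop length.

The same results hold for the Efros lattice model~\cite{Efros} when the random layer is added to it. Restrict the electrons to the sites of a square lattice of spacing $a$ inside $\Omega$, keep Eq.~(\ref{assume}), and let $u$ contain arbitrary bounded site energies. Only Eq.~(\ref{Vbound}) needs a new proof.

Let $F$ be $\bar V$ averaged over in-plane shifts within one lattice cell, and let $M=\sup|F|$. Then $|\nabla^2F|\le C/a^3$. Because $0\le n_+\le a^{-2}$, the function $F$ is subharmonic farther than $2a$ from all occupied sites and superharmonic farther than $2a$ from all empty ones. Lattice points outside $\Omega$ count as empty. A positive maximum of $F$ is therefore attained within $2a$ of an occupied site, and a negative minimum within $2a$ of an empty one.

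The averaging is centrally symmetric, so it changes the potential of a distant charge by at most $Ca^2/r^3$. Summing over charges, $F$ at a site differs from the potential of all other charges there by at most $C/a$. The same is true of $F-V$ at height $s$. Stability thus gives $F\le u_0+C/a$ at occupied sites and $F\ge-u_0-C/a$ at empty ones.

The interior gradient estimate~\cite{GT} states that $|\nabla F|\le3M/d+(d/2)\sup|\nabla^2F|$ for any $d$. With $d=12a$, it shows that $F$ changes by at most $M/2+C/a$ over a distance $2a$. Hence $M\le u_0+M/2+C/a$. It follows that $V(\bm r,s)$ stays in a fixed interval of length $V_0=4u_0+C/a$, which is all that was used above.

A site with one-electron energy between $-E$ and $E$ is a soft polaron without a cloud. Equation~(\ref{gap}) with $\ell=s$, multiplied by $C(s/a)^2$, therefore bounds the ordinary integrated one-electron density of states of this Coulomb glass.

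Let us discuss the range of these results. The condition $R\ge\ell$ for Eq.~(\ref{law}) reads $T\le T_0(\xi/\ell)^2$. For residual acceptors with concentration $N_A$, Ref.~\onlinecite{S} estimates the cloud radius as $\ell\sim1/(N_Aa^2)$. The condition becomes $T\le T_0(N_Aa^2\xi)^2$, which has the form of the crossover from the Mott law to the ES law proposed there.

The bounds are one-sided. They show that the gap is at least as deep as ES predict, up to a logarithm, and that the resistance grows at least as fast. I have not proved that they are attained, and they cannot be in a sample that keeps a hard gap. The constants are far from optimal and depend on $\Gamma$, so the universal coefficients of the self-consistent theory are not derived. The proof needs a continuously distributed component of the random charge; it does not cover a sample with point impurities alone, or the Efros model with site disorder alone. Equations~(\ref{gap}) and (\ref{perc}) are statements about the classical ground state. Equation~(\ref{law}) relies in addition on the network description, Eq.~(\ref{G}), which takes $\xi$ as given and omits the excitonic lowering of the energy of compact electron-hole pairs.

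In conclusion, the suppression of low-energy charged states in a pinned Wigner crystal can be derived without knowing whether they reside on vacancies, dislocations or larger rearrangements. The discreteness of charge, the screening bound and the randomness of the remote charges lead to Eq.~(\ref{basic}). That one inequality controls both the clustering of soft states and their percolation, and gives the bounds (\ref{gap}) and (\ref{law}) on the Coulomb gap and the hopping conductivity.

\end{document}
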